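# Sharp Limits of Multi-Band Covariance Interpolation in Massive MIMO

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately the uplink covariance matrix of an $M$-antenna uniform linear array determines the spatial correlation at an arbitrary lag, and hence the downlink covariance matrix. Haghighatshoar, Barzegar Khalilsarai and Caire bounded the worst-case uncertainty inside the uplink sampling window. We give an exponentially smaller bound, valid for every $M$. We then find the worst-case uncertainty up to a factor $1+o(1)$ at every lag, inside and outside the window. It passes from exponentially small to maximal over a range of order $M^{1/3}$ lags, where its limit is twice the norm of the Airy Hankel operator. For inexact uplink data we obtain the exact error exponent and the exact extrapolation range. For a fixed angular power spread function supported on finitely many intervals, we compute the limiting uncertainty from the equilibrium measure of its support.

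## I. Introduction

Consider a base station with a uniform linear array of $M$ antennas, whose uplink (UL) and downlink (DL) carriers have ratio $\nu=f_{\rm ul}/f_{\rm dl}<1$. In the model of [1], a user is described in both bands by one angular *power spread function* (PSF). This is a probability measure $\gamma$ on $[-1,1]$, with transform $\check\gamma(s)=\int e^{i\pi s\xi}\gamma(d\xi)$. The UL and DL covariance matrices are Hermitian Toeplitz, with first columns $\check\gamma(k\varrho)$ and $\check\gamma(k\varrho/\nu)$, $0\le k<M$. Here $\varrho\in(0,1)$ is the spatial oversampling factor. The task is to infer the second column from the first.

Theorem 1 of [1] concerns two PSFs with the same UL covariance. It bounds the difference of their transforms at $s=\alpha M\varrho$, $0\le\alpha\le1$, by
$$C\big(\sin(\tfrac{\pi\varrho}2)\,g(\alpha)\big)^{2M},\qquad 2\log g(\alpha)=(1+\alpha)\log(1+\alpha)+(1-\alpha)\log(1-\alpha).\tag{1}$$
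Computable Hilbert-space bounds for general arrays were later given in [2].

More is known about the same sampling problem for band-limited functions of finite energy. Landau [3] proved exponential accuracy for $\alpha<1/\sin(\pi\varrho/2)$, a range that extends beyond the window, and showed that sample errors limit extrapolation. Adcock and Huybrechs [4] obtained the same sufficient condition for Fourier extensions. The closest work is that of Huang and Zhang [5]. They determine the optimal error, up to constants independent of the bandwidth, at two places: in the central sampling cell and in the first cell beyond the window. Trade-offs between noise and extrapolation for other function classes appear in [6], [7].

### A. Contribution

Theorem 1 replaces (1) by the exact asymptotics at every lag, including the leading constant and the transition to failure. The exponential rates in [5] are the values of our exponent at $\alpha=0$ and $\alpha=1$, and the sufficient range of [3], [4] is shown to be optimal. Theorem 2 treats errors in the UL covariance. Theorem 3 treats individual PSFs, a problem left for future work in [1].

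Several tools are borrowed. The reduction to a Hankel matrix is a quantitative version of the Carathéodory–Fejér method [8]. The phase function used for inexact data occurs in Slepian's asymptotics of discrete prolate functions [9]. The duality is standard in optimal recovery [10], and one direction of it is used in [1].

### B. Notation

We put
$$n=M-1,\quad N=M-\tfrac12,\quad \omega=\pi\varrho,\quad \eta=\sin\tfrac\omega2,\quad \kappa=\cos\tfrac\omega2,\quad q=\tan\tfrac\omega4 .$$
The trigonometric polynomials of degree at most $n$ form the space $\mathcal T_n$, and $E_n(f)$ is the uniform distance from $f$ to $\mathcal T_n$ on $[-\omega,\omega]$. Measures carry the total variation norm and matrices the operator norm. Limits are taken as $M\to\infty$ with $\varrho$ fixed. The constants $c,C>0$ may depend on fixed parameters, but not on $M$ or on the lag.

## II. Problem Statement

Substitute $\theta=\omega\xi$ and $x=s/\varrho$. PSFs become probability measures on $[-\omega,\omega]$, with transforms $\hat\gamma(x)=\int e^{ix\theta}d\gamma$. The UL lags are $x=0,\dots,n$, and the DL lags are $x=k/\nu$. For $0\le\epsilon\le1$, define the width
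$$w_\gamma(x,\epsilon)=\operatorname{diam}\{\hat\mu(x):\ \mu\text{ a PSF},\ |\hat\mu(k)-\hat\gamma(k)|\le\epsilon\text{ for }0\le k\le n\},$$
and let $W_n(x,\epsilon)=\sup_\gamma w_\gamma(x,\epsilon)$. We omit $\epsilon$ when it is zero. Then $w_\gamma(x)$ is the width of the graph studied in [1], and $W_n(x)$ is the best bound on it that holds for all $\gamma$.

**Problem 1.** Determine these widths for all $x\ge0$.

## III. Summary of the Results

### A. Basic Setup

From now on $\alpha=x/N$. For $0\le\alpha\le1/\eta$, let
$$R=\sqrt{1-\eta^2\alpha^2},\qquad I(\alpha)=\log\left|\frac{R+\kappa}{R-\kappa}\right|-\alpha\log\left|\frac{R+\kappa\alpha}{R-\kappa\alpha}\right|,\tag{2}$$
extended continuously to $\alpha=1$. The function $I$ decreases from $I(0)=-2\log q$, through $I(1)=-2\log\eta$, to $I(1/\eta)=0$. Let
$$P(x)=\prod_{k=-n}^n(x-k),\qquad \chi_N(x)=|P(x)|\exp\Big(-\int_{-N}^N\log|x-v|\,dv\Big).$$
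The function $\Gamma_*(v)=\Gamma(v+\frac12)(e/v)^v/\sqrt{2\pi}$ increases from $2^{-1/2}$ to $1$ on $[0,\infty)$. The reflection formula gives
$$\chi_N(x)=\begin{cases}2|\sin\pi x|\,\Gamma_*(N+x)\Gamma_*(N-x),&0\le x\le N,\\ \Gamma_*(x+N)/\Gamma_*(x-N),&x\ge N.\end{cases}\tag{3}$$
Thus $\chi_N\le2$ on $\mathbb R$, and $\chi_N(x)\ge1$ for real $|x|\ge N$.

Finally, let $\mathsf A_a$ be the operator on $L^2(0,\infty)$ with kernel $\operatorname{Ai}(a+u+v)$. Its square is the Airy kernel operator of [11] on $(a,\infty)$.

### B. Main Result and Algorithmic Implications

**Theorem 1.** *For all $M\ge1$, all $\varrho\in(0,1)$, every PSF $\gamma$ and $0\le\alpha\le1/\eta$,*
$$w_\gamma(x)\le2\chi_N(x)e^{-NI(\alpha)}\le4e^{-NI(\alpha)}.\tag{4}$$
*Moreover, let $x\ge0$ depend arbitrarily on $M$, and put $a=(N/\kappa)^{2/3}(1-\eta^2\alpha^2)$.*

1. *If $a\to+\infty$, then*
$$W_n(x)=(1+o(1))\,\chi_N(x)\,\frac{(1+R)(R+\kappa)}{2\sqrt{\pi\kappa NR^3}}\,e^{-NI(\alpha)}.$$
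2. *If $a\to a_0\in\mathbb R$, then $W_n(x)\to2\|\mathsf A_{a_0}\|$.*
3. *If $a\to-\infty$, then $W_n(x)\to2$.*

Every sequence of lags has a subsequence of one of these three types, so the theorem covers the whole half-line.

To compare with (1), define
$$J(\alpha)=2\log\frac{R+\kappa}\eta-2\alpha\log\frac{R+\kappa\alpha}{1+\alpha},\qquad\text{so that}\qquad J'(\alpha)=-2\log\frac{R+\kappa\alpha}{1+\alpha}\ge0.\tag{5}$$
On $[0,1]$ we have $I=J-2\log g$. Our exponent therefore exceeds that of (1) by $J+2\log\eta$, which increases from $2\log(1+\kappa)$ to $2\log2$.

Any algorithm that fits a PSF exactly to the UL data has error at most $W_n(x)$, and no algorithm has worst-case error below $W_n(x)/2$. Hence all DL entries can be recovered with vanishing worst-case error **if and only if $\sin(\pi\varrho/2)<\nu$**. For $\nu=\varrho=0.9$, the recoverable fraction of the DL column is $\nu/\eta\approx91\%$, of which (1) certifies about $14$ percentage points.

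### C. Underlying Trade-offs

Extrapolation requires accurate data. For $\omega\le\beta\le\pi$, put
$$\Delta(\beta)=\int_\omega^\beta\sqrt{\frac{\cos v-\cos\beta}{\cos\omega-\cos v}}\,dv,\qquad \alpha_-=\frac{\cos(\beta/2)}\kappa,\qquad \alpha_+=\frac{\sin(\beta/2)}\eta .$$
The function $\Delta$ increases continuously and strictly from $0$ to $I(0)$. Let
$$y_\beta(\alpha)=\operatorname{arcosh}\left|\frac{\alpha^2\cos\omega-\cos\beta}{\alpha^2-1}\right|\quad\text{for }\alpha_-<\alpha<\alpha_+,$$
and let $y_\beta=0$ elsewhere. Set $I_\beta(\alpha)=\int_\alpha^\infty y_\beta$. Differentiating (2) shows that $I_\pi=I$.

**Theorem 2.** *Suppose that $-N^{-1}\log\epsilon\to\delta\in[0,\infty]$ and $\alpha\to\alpha_0\in(0,\infty)$. Define $\beta$ by $\Delta(\beta)=\min\{\delta,I(0)\}$.*

1. *Let $\delta>0$ and $\alpha_0<\alpha_+$. Then $W_n(x,\epsilon)\le e^{-NI_\beta(\alpha_0)+o(N)}$. If also $\operatorname{dist}(x,\{0,\dots,n\})\ge e^{-o(N)}$, then $w_\gamma(x,\epsilon)=e^{-NI_\beta(\alpha_0)+o(N)}$ for every fixed $\gamma\ge c\,d\theta$.*
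2. *If $\alpha_0>\alpha_+$, then $W_n(x,\epsilon)\to2$.*

For $\delta=0$ the threshold is $\alpha_+=1$. Below it the classical cutoff argument applies. If $\varphi$ is smooth, supported in $(-\pi,\pi)$ and equal to $1$ on $[-\omega,\omega]$, then $\varphi e^{ix\theta}$ has Fourier coefficients $O((1+|k-x|)^{-2})$. This gives $W_n(x,\epsilon)\le C\epsilon+C/(N-x)$ for $x<N$.

So if the UL errors tend to zero subexponentially, the recoverable fraction of the DL column is exactly $\nu$. Recovering a larger fraction requires exponentially accurate data.

### D. Structured PSFs

Let $K\subset[-\omega,\omega]$ be a finite union of closed intervals of positive length. Let $\rho_K(\theta)\,d\theta/2\pi$ be the logarithmic equilibrium measure of $\{e^{i\theta}:\theta\in K\}$.

**Theorem 3.** *Let $\gamma$ be supported on $K$, with a piecewise continuous density bounded below by a positive constant on $K$. If $\alpha\to\alpha_0\in(0,\infty)$, then*
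$$w_\gamma(x)\longrightarrow2\,\gamma\{\theta\in K:\rho_K(\theta)<\alpha_0\}.$$

The competing PSFs range over all of $[-\omega,\omega]$, so an algorithm need not know $K$. For a single interval, $\min\rho_K=1/\sin(|K|/4)$. For the PSF simulated in [1], with $\varrho=0.9$, this threshold is about $3.58$.

## IV. Potentials and Hankel Matrices

### A. A Family of Potentials

Write complex angles as $\tau=u-iy$, so that $|e^{ix\tau}|=e^{xy}$. For $\omega<\beta\le\pi$ and $y\ge0$, let
$$\psi_\beta(\tau)=\int_0^\tau\sqrt{\frac{\cos v-\cos\beta}{\cos v-\cos\omega}}\,dv,\qquad V_\beta=-\operatorname{Im}\psi_\beta,$$
with the principal root for $y>0$. Extend $V_\beta$ evenly in $y$. Let $\mathcal S=[-\omega,\omega]\cup[\beta,2\pi-\beta]$ modulo $2\pi$, omitting the second interval if $\beta=\pi$.

**Proposition 1.** *The function $V=V_\beta$ is $2\pi$-periodic, even in $u$ and Hölder continuous of order $\frac12$. It equals $0$ on $[-\omega,\omega]$ and $\Delta(\beta)$ on $[\beta,2\pi-\beta]$. For an atomless probability measure $\varsigma$ on $\mathcal S$,*
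$$V(\tau)=2\int\log\left|\sin\tfrac{\tau-v}2\right|d\varsigma(v)+\text{const}.\tag{6}$$
*For $|u|\le\pi$ and $y>0$,*
$$V(u-iy)-V(-iy)\ge c\,u^2\min(y,1)e^{-y}.\tag{7}$$
*Finally,*
$$I_\beta(\alpha)=\begin{cases}\inf_{y\ge0}\,[V(\pi-iy)-\alpha y],&0\le\alpha\le1,\\ \sup_{y\ge0}\,[V(-iy)-\alpha y],&\alpha\ge1.\end{cases}\tag{8}$$
*For $\alpha\ne1$ the extremum is at $y_\beta(\alpha)$. In particular, $I_\beta=\Delta(\beta)$ on $[0,\alpha_-]$.*

*Proof.* For $y>0$ the radicand avoids $(-\infty,0]$ and equals $1+O(e^{-y})$ at infinity. Hence $\psi(\tau+2\pi)=\psi(\tau)+2\pi$ and $V=|y|+\text{const}+o(1)$.

We have $V_y=\operatorname{Re}\psi'$ and $V_u=-\operatorname{Im}\psi'$. The boundary values of $\psi'$ are nonnegative on $\mathcal S$ and imaginary in the gaps, with at worst inverse square-root singularities. This gives the boundary values of $V$, its continuity, and (6) with $d\varsigma=\operatorname{Re}\psi'\,du/2\pi$.

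For $0\le u\le\pi$,
$$V_u=\frac{-\operatorname{Im}(\psi'^2)}{2\operatorname{Re}\psi'}\ge\frac{(\cos\omega-\cos\beta)\sin u\,\sinh y}{2(1+\cosh y)^2},$$
and integration gives (7).

On $u=\pi$, the derivative $V_y$ increases from $\alpha_-$ to $1$. On $u=0$, it decreases from $\alpha_+$ to $1$. In both cases it equals $\alpha$ at $y_\beta(\alpha)$. So the right side of (8) has derivative $-y_\beta$ and vanishes for $\alpha\ge\alpha_+$. It is continuous at $1$, where both expressions equal $\lim_{y\to\infty}(V-y)$. ∎

**Proposition 2.** *Let $V$ be a $\frac12$-Hölder potential of the form (6), with $\varsigma$ atomless and supported on a finite union $\mathcal S$ of arcs. For $m\ge2$ there is a real $Q_m\in\mathcal T_m$ such that*
$$\big|\log|Q_m|-mV\big|\le C\log\big(2+1/\operatorname{dist}(\tau,\mathcal S)\big),\qquad |Q_m|\le m^Ce^{mV}\ \text{ on }\mathbb R .$$

*Proof.* Take $Q_m=e^{m\cdot\text{const}}\prod_{j=1}^{2m}\sin\frac{\tau-v_j}2$, where the $v_j\in\mathcal S$ are the $j/2m$-quantiles of $\varsigma$. The distribution functions of $\sum\delta_{v_j}$ and $2m\varsigma$ differ by at most $1$. Integration by parts bounds the first expression by the variation of $v\mapsto\log|\sin\frac{\tau-v}2|$ on $\mathcal S$, which proves the first claim. For the second, use $|Q_m(u)|\le|Q_m(u+i/m^2)|$ and Hölder continuity. ∎

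### B. Reduction to a Hankel Norm

On the unit disc, define
$$b_\pm=\frac{\zeta\mp q}{1\mp q\zeta},\qquad z=e^{i\tau}=\frac{b_+}{b_-},\qquad B=b_+b_-.$$
Direct calculation gives
$$\frac{z-1}{z+1}=\frac\eta{2\kappa}\Big(\zeta-\frac1\zeta\Big),\qquad B+\frac1B=2+\frac{z+z^{-1}-2}{\eta^2}.\tag{9}$$
Thus $\zeta\mapsto z$ maps the disc conformally onto the complement of the arc $\{e^{i\theta}:|\theta|\le\omega\}$ in the sphere. The segment $[-q,q]$ corresponds to the negative axis. Also $B=e^{-i\psi_\pi}$ for $y>0$, and $|B|=e^{-V_\pi}$ everywhere.

Functions on $[-\omega,\omega]$ become functions on $|\zeta|=1$ that are invariant under $\iota(\zeta)=-1/\zeta$. The space $\mathcal T_n$ consists exactly of the invariant elements of $B^{-n}H^2$. Indeed, these include $z^k$ for $|k|\le n$. Each is determined by its mean and its negative-frequency part $P_-T$, which lies in the $2n$-dimensional space $P_-(B^{-n}H^2)$.

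**Proposition 3.** *Let $f$ be real and continuous. Write $S=P_-(fB^n)=\sum_{k\ge0}d_k\zeta^{-k-1}$, and put $h=\|(d_{j+k})_{j,k\ge0}\|$ and $\Lambda=\sum(k+1)|d_k|$. If $\Lambda<\infty$ and $n\ge n_0(\varrho)$, then*
$$|E_n(f)-2h|\le C\big(n^{-1/6}h+n^{-1/2}\Lambda\big).$$

*Proof.* Integrals in this proof are means over the unit circle. Cauchy's estimate on $|\zeta|=\frac12$ gives a constant $c_1>0$ with the following property:

(∗) For $m\ge n$, the Taylor coefficients of $B^m$ of index at most $c_1n$ have absolute sum $O(e^{-cn})$.

Put $\ell=\lceil n^{1/2}\rceil$.

*Upper bound.* By Nehari's theorem [12], there is a function with supremum norm $h$ whose negative-frequency part is $S$. Take its Fejér mean of order $\ell$, and restore the negative-frequency part to $S$. The result is $S+U$, where $U$ is a polynomial of degree less than $\ell$ with coefficients bounded by $h$, and
$$\|S+U\|_\infty\le h+\Lambda/\ell.$$
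Let $F=P_-(B^{-n}(S+U))$. By (∗), the part removed by $P_-$ is $O(\ell he^{-cn})$ uniformly.

The function $T=f-F-F\circ\iota$ is invariant, and $P_-T=P_-(B^{-n}(fB^n-S-U))$ lies in $P_-(B^{-n}H^2)$. Hence $T\in\mathcal T_n$, and $E_n(f)\le2\|F\|_\infty$. This is the required upper bound.

*Lower bound.* Let $f_0$ be the real error of best approximation, and write $E=\|f_0\|_\infty$. Then $P_-(f_0B^n)=S$.

Multiplying the generating functions of a top pair of singular vectors gives $G_0\in\zeta H^1$ with $\|G_0\|_1\le1$ and $\int SG_0=h$. Its Fejér mean $G$ of order $\ell$ satisfies
$$\|G\|_1\le1,\qquad \|G'\|_1\le\ell,\qquad \Big|\int SG-h\Big|\le\Lambda/\ell,$$
where the middle bound is Bernstein's inequality.

Put $G_k=|G|(G/|G|)^k$, so that $\|G_k'\|_1\le k\ell$. Its Jackson mean $\Pi_k$, of degree at most $c_1n/2$, satisfies $\|\Pi_k\|_1\le1$ and $\|G_k-\Pi_k\|_1\le Ck\ell/n$. Replace $G_k$ by $\Pi_k$ and apply (∗) to $B^{kn}$ and $B^{(k-1)n}$, respectively. For $k\ge2$ this gives
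$$\Big|\int B^{kn}G_k\Big|\le\frac{Ck\ell}n,\qquad \Big|\int f_0B^{kn}G_k\Big|\le\frac{C(Ek\ell+\Lambda)}n.\tag{10}$$
In the second estimate, the remaining part of $B^{(k-1)n}\Pi_k$ has bounded coefficients and frequencies above $c_1n/2$. It therefore pairs only with the tail of $S$.

Let $F_L$ be the Fejér kernel and $\Theta=\arg(B^nG)$. Since $F_L\ge0$,
$$\int f_0|G|\,\frac{F_L(\Theta)-F_L(\Theta+\pi)}2\le E\int|G|\,\frac{F_L(\Theta)+F_L(\Theta+\pi)}2.$$
The left side contains only odd harmonics of $\Theta$, and the right side only even ones. The harmonics $\pm1$ contribute $2(1-1/L)\operatorname{Re}\int SG$. By (10),
$$2(1-1/L)(h-\Lambda/\ell)\le E(1+CL^2\ell/n)+CL\Lambda/n.$$
Take $L=\lceil n^{1/6}\rceil$. ∎

### C. Asymptotics of the Hankel Coefficients

We need the real numbers
$$c_k=\frac1{2\pi i}\oint_{|\zeta|=1}e^{ix\theta}B^n\zeta^k\,d\zeta .$$
Put
$$t=-\frac{\eta\alpha}{1+R},\qquad A=\chi_N(x)\frac{R+\kappa}{2(1+R)\sqrt{\pi\kappa NR}}e^{-NI(\alpha)},\qquad \lambda=(N/\kappa)^{1/3}.$$

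**Proposition 4.** *Let $x\notin\{0,\dots,n\}$.*

1. *If $a\to+\infty$, then, along a subsequence of any given subsequence, $c_k=\int\zeta^kd\mathfrak m$ for a complex measure $\mathfrak m$ on $\{|\zeta|\le1-cR\}$. It satisfies $|c_0|\sim A$, $\|\mathfrak m\|=O(A)$, and $|\mathfrak m|\{|\zeta-t|>rR\}=o(A)$ for each $r>0$.*
2. *If $a\to a_0$, then $|c_k|\le C\lambda^{-1}e^{-ck/\lambda}$. Up to a sign independent of $k$, we have $(-1)^k\lambda c_k=\operatorname{Ai}(a_0+k/\lambda)+o(1)$, uniformly for bounded $k/\lambda$.*

*Proof.* Write $V=V_\pi$ and $\psi=\psi_\pi$. We have $d\zeta=iBp\,d\tau$, where
$$p=\frac{(1-q^2\zeta^2)^2}{2q(1-q^2)(1+\zeta^2)}.$$
For $Y>0$, let $\mathcal C_Y$ be the boundary of $\{|u|<\pi,\ y<Y\}$. Cauchy's theorem gives
$$c_k=\pm\frac1{2\pi}\int_{\mathcal C_Y}e^{ix\tau}B^Mp\,\zeta^k\,d\tau.\tag{11}$$
If $x<M$, we may let $Y\to\infty$ and combine the two vertical sides:
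$$c_k=\pm\frac{\sin\pi x}\pi\int_{\mathbb R}e^{xy-MV(\pi-iy)}p\,\zeta^k\,dy.\tag{12}$$
These formulas define $\mathfrak m$.

On the vertical sides, $\zeta\in[-q,q]$ and $p\asymp1$. On the horizontal side, $|\zeta|\le1-c\min(Y,1)$, because $\log|z|$ vanishes on the unit circle and is Lipschitz near it. There also $\int|p|\,du\le C$, since $p$ has only inverse square-root singularities, at $\tau=\pm\omega$.

For $\alpha\ne1$ put $Y_*=y_\pi(\alpha)$. The saddle point is $\pi-iY_*$ if $\alpha<1$, and $-iY_*$ if $\alpha>1$. By (9), at this point
$$\zeta=t,\qquad D:=|V_{yy}|=\frac{R|1-\alpha^2|}{2\kappa},\qquad |B|^{1/2}p=\frac{(R+\kappa)|1-\alpha^2|^{1/2}}{2\kappa(1+R)}.$$
Consequently
$$A=\chi_N(x)\,(2\pi ND)^{-1/2}\,|B(t)|^{1/2}p(t)\,e^{-NI(\alpha)}.\tag{13}$$
For part 1, pass to a subsequence in one of the following three cases.

*Case 1: $N-x\to+\infty$.* Use (12). The function
$$F(y)=V(\pi-iy)-\alpha y=2\operatorname{arcosh}\big(\cosh(y/2)/\eta\big)-\alpha y$$
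is convex, satisfies $|F'''|\le CF''$, and has minimum $I(\alpha)$ at $Y_*$. The amplitude $|B|^{1/2}p$ has bounded logarithmic derivative in $y$, and $ND\asymp N-x\to\infty$.

Put $y=Y_*+v/\sqrt{ND}$. Then $N(F(y)-F(Y_*))\to v^2/2$, and convexity bounds this below by $c|v|$ for $|v|\ge1$. Dominated convergence, (13) and $\chi_N\sim2|\sin\pi x|$ prove the claims.

*Case 2: $m=x-N\to m_0\in\mathbb R$.* As $z\to\infty$, (9) gives
$$B=\eta^2z^{-1}\exp\big(2\kappa^2/z+O(z^{-2})\big),\qquad \zeta=-q+O(1/z).$$
Use (12) if $m_0<\frac12$, and (11) with $Y=\log N$ otherwise. Substitute $v=2\kappa^2N/z$. The integrals become, respectively, Euler's integral for $\Gamma(\frac12-m)$ and Hankel's integral for $1/\Gamma(m+\frac12)$.

For domination on the vertical sides, note that $|B|\le\eta^2e^{-y}\exp(-ce^{-y})$ for $y\ge0$. The part $y\le0$ contributes $O(q^{2M})$, apart from the factor $\sin\pi x$ in (12). It is negligible because $q<\eta$. Thus $\mathfrak m$ concentrates at $-q=\lim t$, its norm is $O(|c_0|)$, and
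$$|c_0|\sim\frac{2\kappa}{1+\kappa}\,\frac{\eta^{2N}(2\kappa^2N)^{m-1/2}}{|\Gamma(m+\frac12)|}.\tag{14}$$

On the other hand, the definitions give
$$\chi_N(x)e^{-NI(\alpha)}=|P(x)|(e/N)^{2N}e^{-NJ(\alpha)}.\tag{15}$$
Here $P(x)=\Gamma(2N+m+\frac12)/\Gamma(m+\frac12)$. By (5), $NJ(\alpha)=2N\log(2/\eta)-2m\log\kappa+o(1)$. Stirling's formula now shows that $A$ is asymptotic to the right side of (14).

*Case 3: $x-N\to+\infty$.* Use (11) with $Y=Y_*$. We have
$$R\asymp\min(Y,1),\qquad D\asymp Re^{-Y},\qquad Ne^{-Y}R^3\asymp(x-N)R^3\to\infty.$$
The last limit uses $a\to\infty$ when $\alpha$ approaches $1/\eta$.

For $|u|\le\omega/2$ on the horizontal side,
$$i(\alpha\tau-\psi)=-I(\alpha)-\tfrac12Du^2+O(e^{-Y}|u|^3).$$
On the scale $u\asymp(ND)^{-1/2}$, which is $o(R)$, the error multiplied by $N$ tends to zero. Inequality (7) supplies the dominating factor $e^{-cNDu^2}$.

The rest of the horizontal side contributes $O(|B(t)|^{1/2}e^{-NI-cND})=o(A)$. The vertical sides obey the same bound, because $xy-MV(\pi-iy)$ has derivative at least $x-M$. Since $\chi_N\to1$, the Gaussian integral gives (13) and all the claims.

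*Part 2.* Put $\tau=2\eta v/(\kappa\lambda)$, and place the horizontal side at $\operatorname{Im}v=-1$. Near zero,
$$\psi(\tau)=\frac\tau\eta+\frac{\kappa^2\tau^3}{24\eta^3}+O(\tau^5).$$
For bounded $v$ and $k/\lambda$, this and (9) give
$$e^{ix\tau}B^M\to e^{-i(v^3/3+a_0v)},\qquad (-\zeta)^k=e^{-ivk/\lambda}+o(1),\qquad p\,d\tau\sim\frac{dv}\lambda.$$
By (7), the integrand is dominated by $Ce^{-c(\operatorname{Re}v)^2}e^{-ck/\lambda}$ for $|u|\le\omega/2$. As in Case 3, the rest contributes $O(e^{-c\lambda^2-ck/\lambda})$. The limit is the contour integral defining $\operatorname{Ai}$. ∎

## V. Bound on the Width of the Graph

### A. Duality

Let $\Sigma(\epsilon)$ be the set of real measures $\sigma$ on $[-\omega,\omega]$ with $\|\sigma\|\le2$, $\hat\sigma(0)=0$, and $|\hat\sigma(k)|\le\epsilon$ for $1\le k\le n$. Each is a difference of two PSFs: add a common mass to its positive and negative parts. Therefore
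$$\sup_{\Sigma(\epsilon)}|\hat\sigma(x)|\le W_n(x,\epsilon)\le\sup_{\Sigma(2\epsilon)}|\hat\sigma(x)|.\tag{16}$$
For real continuous $f$, the minimax theorem gives
$$\sup_{\Sigma(\epsilon)}\int f\,d\sigma=\inf_T\Big(2\|f-T\|_{[-\omega,\omega]}+\epsilon\sum_{k=1}^n|T_k|\Big),\tag{17}$$
where $T=T_0+\operatorname{Re}\sum_{k=1}^nT_ke^{ik\theta}$ with $T_0$ real. In particular,
$$W_n(x)=2\max_\phi E_n\big(\cos(x\theta-\phi)\big).\tag{18}$$

### B. The Non-Asymptotic Bound

We prove (4). Let $\Omega$ be the plane slit along the real rays $|\alpha|\ge1/\eta$, and choose $\operatorname{Re}R>0$ there. Since $(R+\kappa\alpha)(R-\kappa\alpha)=1-\alpha^2$, the quotient $(R+\kappa\alpha)/(1+\alpha)$ is analytic and zero-free in $\Omega$. So $J$ is analytic in $\Omega$. Extend $I$ by
$$I=\operatorname{Re}J-2-\int_{-1}^1\log|\alpha-v|\,dv .$$
Then (15) holds in $\Omega$, with $\operatorname{Re}J$ in place of $J$.

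In either open half-plane, $I$ is the real part of
$$\log\frac{\kappa+R}{\kappa-R}-\alpha\log\frac{\kappa\alpha+R}{\kappa\alpha-R},$$
continued from $(1,1/\eta)$. On the slits $R$ is imaginary, so both quotients are unimodular and $I=0$. At infinity in the upper half-plane, the first logarithm is bounded and the second is $-i\omega+O(\alpha^{-2})$. By symmetry, $I=-\omega|\operatorname{Im}\alpha|+O(1)$ in both half-planes.

For $\sigma\in\Sigma(0)$, the entire function $\hat\sigma$ vanishes at $-n,\dots,n$. Hence
$$\Psi(\alpha)=\frac{\hat\sigma(N\alpha)}{P(N\alpha)}(N/e)^{2N}e^{NJ(\alpha)}$$
is analytic in $\Omega$, and $|\Psi|=|\hat\sigma(N\alpha)|e^{NI}/\chi_N(N\alpha)$. It is bounded, because $|\hat\sigma(N\alpha)|\le2e^{N\omega|\operatorname{Im}\alpha|}$ and $\chi_N\to1$ at infinity. By (3), $|\Psi|\le2$ on the slits. The maximum principle for bounded functions gives $|\Psi|\le2$ throughout $\Omega$. With (16), this is (4).

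### C. Proof of Theorem 1

It remains to prove parts 1–3, and it suffices to do so along subsequences. For $x\in\{0,\dots,n\}$ both sides of part 1 vanish.

Let $\mathbf H=(c_{j+k})$, $\mathbf Z=\operatorname{diag}((-1)^j)$ and $\widetilde{\mathbf H}=\mathbf{ZHZ}$. The substitution $\zeta\mapsto-\zeta$ inverts $z$ and preserves $B$. So for $f=\cos(x\theta-\phi)$, the matrix in Proposition 3 is $\frac12\mathbf X_\phi$, where
$$\mathbf X_\phi=e^{-i\phi}\mathbf H-e^{i\phi}\widetilde{\mathbf H}.$$
By (18),
$$W_n(x)=(2+o(1))\max_\phi\|\mathbf X_\phi\|+O\Big(n^{-1/2}\sum(k+1)|c_k|\Big).\tag{19}$$

*Part 1.* Put $\mathbf v(\zeta)=(\zeta^j)_{j\ge0}$, so that $\mathbf H=\int\mathbf v\mathbf v^{\mathsf T}d\mathfrak m$. On $|\zeta|\le1-cR$ we have $\|\mathbf v\|\le CR^{-1/2}$ and $\|\mathbf v'\|\le CR^{-3/2}$. Proposition 4 therefore gives
$$\|\mathbf H-c_0\mathbf v(t)\mathbf v(t)^{\mathsf T}\|=o(A/R),\qquad \sum(k+1)|c_k|=O(A/R^2).$$
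Since $R\ge N^{-1/3}$ eventually, the last term of (19) is $o(A/R)$.

Let $\mathbf V=[\mathbf v(t),\mathbf v(-t)]$. Up to $o(A/R)$, the matrix $\mathbf X_\phi$ equals $c_0\mathbf V\operatorname{diag}(e^{-i\phi},-e^{i\phi})\mathbf V^{\mathsf T}$. The norm of this matrix is at most $|c_0|\|\mathbf V\|^2$, with equality at $\phi=\pi/2$. As $t^2=(1-R)/(1+R)$,
$$\|\mathbf V\|^2=\frac1{1-t^2}+\frac1{1+t^2}=\frac{(1+R)^2}{2R}.$$
Thus $W_n(x)\sim A(1+R)^2/R$, as claimed.

*Part 2.* The last term of (19) is now $O(n^{-1/2}\lambda)=o(1)$. Identify $\ell^2$ isometrically with the step functions of mesh $1/\lambda$ in $L^2(0,\infty)$. By Proposition 4, $\pm\widetilde{\mathbf H}\to\mathsf A_{a_0}$ in Hilbert–Schmidt norm.

The operators $\mathbf Z$ tend weakly to zero and $\mathsf A_{a_0}$ is compact. Hence $\|\mathbf H\widetilde{\mathbf H}\|=\|\widetilde{\mathbf H}\mathbf Z\widetilde{\mathbf H}\|\to0$. For each fixed $l$, uniformly in $\phi$,
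$$(\mathbf X_\phi^*\mathbf X_\phi)^l=\mathbf H^{2l}+\widetilde{\mathbf H}^{2l}+o(1).$$
The sum of these two positive operators has norm between $\|\mathbf H\|^{2l}$ and $2\|\mathbf H\|^{2l}$. Taking roots and letting $l\to\infty$ gives $\|\mathbf X_\phi\|\to\|\mathsf A_{a_0}\|$.

*Part 3.* Fix $a_0$, and choose $N'\in\mathbb N-\frac12$ with
$$N'=\eta x+\tfrac12a_0\kappa^{2/3}(\eta x)^{1/3}+O(1).$$
The corresponding parameter $a'$ tends to $a_0$. For fixed $x$, the parameter $a$ increases with $N$, so eventually $N'\ge N$. Additional data can only reduce the width. Part 2 thus gives $\liminf W_n(x)\ge2\|\mathsf A_{a_0}\|$.

The kernel $\operatorname{Ai}(u+v)$ defines a unitary operator on $L^2(\mathbb R)$, since the Fourier transform of $\operatorname{Ai}$ is unimodular. Up to translation, $\mathsf A_{a_0}$ is its compression to $(a_0/2,\infty)$. So $\|\mathsf A_{a_0}\|\to1$ as $a_0\to-\infty$. Since $W_n\le2$, the proof is complete. ∎

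## VI. Extension to Inexact Covariances

We prove Theorem 2. Write $V=V_\beta$, $\Delta=\Delta(\beta)$ and $I_0=I_\beta(\alpha_0)\le\Delta$. The *slits* in this section are the real segments $\beta\le|u|\le\pi$. They are absent if $\beta=\pi$.

### A. The Upper Bound

For each $r>0$ there is a fixed polygon $\mathcal C$ around $[-\omega,\omega]$, lying in $|u|<\pi$ and avoiding $\mathcal S$, on which $V-\alpha_0y\ge I_0-r$.

To construct it, run just inside the boundary of $\{|u|<\pi,\ -Y'<y<Y\}$ with the slits removed, where $Y'$ is large. On the slits and on the vertical sides with $y\le0$, we have $V-\alpha_0y\ge\Delta$. The side $y=-Y'$ is handled by $V=|y|+O(1)$. For the remaining sides there are two cases.

- If $\alpha_0\le1$, take $Y$ large. Use (8) and the uniform limit $V(u-iY)-V(\pi-iY)\to0$.
- If $\alpha_0>1$, take $Y=y_\beta(\alpha_0)$. Use (7) and (8) on the horizontal side, and $V_y<1$ on the vertical sides.

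With $Q=Q_n$ from Proposition 2, form the Hermite integral
$$T(\theta)=\frac1{4\pi i}\oint_{\mathcal C}e^{ix\tau}\cot\frac{\tau-\theta}2\Big(1-\frac{Q(\theta)}{Q(\tau)}\Big)d\tau\in\mathcal T_n.$$
The term $1$ contributes $e^{ix\theta}$ inside $\mathcal C$ and zero outside. Put $\mathcal E=e^{-N(I_0-r)+o(N)}$. Proposition 2 gives
$$\|e^{ix\theta}-T\|_{[-\omega,\omega]}\le\mathcal E,\qquad \|T\|_{L^1(-\pi,\pi)}\le2\pi+e^{N\Delta}\mathcal E.$$
For the second bound, note that the cotangent is integrable over $\mathcal C\times[-\pi,\pi]$.

Hence every $\sigma\in\Sigma(2\epsilon)$ satisfies
$$|\hat\sigma(x)|\le2\mathcal E+2\epsilon(2n+1)\|T\|_{L^1}.$$
Since $\epsilon\le e^{-N\Delta+o(N)}$ and $r$ is arbitrary, the upper bound follows.

### B. The Lower Bound

If $\alpha_0\le\alpha_-$, then $\beta<\pi$ and $I_0=\delta$. The PSF $\gamma+c\epsilon\sin(x\theta)\,d\theta$, with $c$ small, proves the claim. So assume $\alpha_0>\alpha_-$, in which case $I_0<\Delta$.

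Take $L=M$, except when $\alpha_0=1$ and $x\ge N$. In that case take the integer $L\ge M$ with $x-L\in[-\frac12,\frac12)$.

The number $\psi_\beta(\omega)$ is continuous and strictly increasing in $\beta$, and $\psi_\pi(\omega)=\pi$. We may therefore replace $\beta$ by a sequence $\beta_n\to\beta$ with $L\psi_{\beta_n}(\omega)\in\pi\mathbb Z$, keeping $\beta_n=\pi$ if $\beta=\pi$. Then $G=e^{-iL\psi}$ is real in the gaps and extends across them by reflection. It is periodic, $|G|=e^{-LV}$, and $G=(-1)^Le^{-LV}$ on $u=\pm\pi$.

Let $d\sigma=\sin(L\psi(\theta))\,d\theta$ on $[-\omega,\omega]$. This measure is odd and has bounded density, and
$$-2i\hat\sigma(x)=\oint e^{ix\tau}G(\tau)\,d\tau$$
around $[-\omega,\omega]$. Deform the contour to $\mathcal C_Y$ and the slits. The slits contribute a term $\mathcal R$ with $|\mathcal R|\le e^{-N\Delta+o(N)}$, uniformly in real $x$, and $\mathcal R=0$ if $\beta=\pi$. For $|x|<L$ we may let $Y\to\infty$, which gives
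$$|\hat\sigma(x)|=|\sin\pi x|\int_{\mathbb R}e^{xy-LV(\pi-iy)}dy+O(|\mathcal R|).\tag{20}$$
So $|\hat\sigma(k)|\le\epsilon e^{o(N)}$ for $|k|\le n$.

We also have $|\hat\sigma(x)|\ge e^{-NI_0-o(N)}$, in each of three cases.

- If $x<N$, restrict (20) to a small interval on which the infimum in (8) is nearly attained. By hypothesis, $|\sin\pi x|\ge e^{-o(N)}$.
- If $\alpha_0>1$, take $Y=y_{\beta_n}(x/L)$. The saddle $-iY$ is nondegenerate and has a finite limit. By (7) it dominates the contour, as in Case 3 of Proposition 4, and (8) gives its exponent.
- If $\alpha_0=1$ and $x\ge N$, use $e^{-i\psi}=e^{-I_{\beta_n}(1)}z^{-1}\exp(b/z+O(z^{-2}))$, where $b=\cos\omega-\cos\beta_n$. The argument of Case 2, with $Y=\log N$, gives $|\hat\sigma(x)|\sim\pi e^{-LI_{\beta_n}(1)}(bL)^{x-L}/\Gamma(x-L+1)$.

After multiplying $\sigma$ by a suitable factor $e^{-o(N)}$, the measure $\gamma+\sigma$ is a PSF within the tolerance $\epsilon$. This proves part 1.

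### C. Failure Beyond the Threshold

For $\beta=\pi$, part 2 follows from Theorem 1. Let $\beta<\pi$, and suppose that $W_n(x,\epsilon)\le2-3c$ along a subsequence. By (16) and (17), there are real $T\in\mathcal T_n$ with
$$|\cos x\theta-T|\le1-c\ \text{ on }[-\omega,\omega],\qquad |T|\le6/\epsilon\ \text{ on }\mathbb R.$$
Choose $\beta'\in(\beta,\pi)$ whose threshold $\alpha_+'$ is still below $\alpha_0$. For large $n$ we have $3/\epsilon\le e^{n\Delta(\beta')}$, so the maximum principle gives $|T|\le2e^{nV_{\beta'}}$ everywhere.

Since $\psi'_{\beta'}(0)=\alpha_+'$, a subsequence of $T(v/N)$ converges locally uniformly to an entire function $T_\infty$ with
$$|T_\infty(v)|\le2e^{\alpha_+'|\operatorname{Im}v|},\qquad (-1)^jT_\infty(\pi j/\alpha_0)\ge c\quad(j\in\mathbb Z).$$
It has at least $2\alpha_0r/\pi-O(1)$ zeros in $[-r,r]$. Jensen's formula forces $\alpha_0\le\alpha_+'$, a contradiction. ∎

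## VII. Extension to Individual PSFs

We prove Theorem 3, using the following standard facts [13]. The equilibrium potential $V$ of $K$, written in the form (6) and normalized to vanish on $K$, is $\frac12$-Hölder. The density $\rho_K$ is real-analytic inside each component and unbounded at its ends, so its level sets are null. Locally uniformly inside $K$,
$$V(u-iy)=\rho_K(u)|y|+O(y^2).\tag{21}$$
Every $T\in\mathcal T_n$ satisfies the Bernstein–Walsh inequality $|T|\le\|T\|_Ke^{nV}$.

For $\varphi\in C_c^\infty(\operatorname{int}K)$, we use the almost analytic extension $\tilde\varphi$ (see [14]). It is obtained by multiplying $\sum_{j\le l}\varphi^{(j)}(u)(-iy)^j/j!$ by a narrow cutoff in $y$, and it satisfies $|\bar\partial\tilde\varphi|\le C_l|y|^l$.

*Upper bound.* Take $0\le\varphi\le1$ supported in $\{\rho_K>\alpha_0\}$. Let $\mu$ have the same UL data as $\gamma$, and put
$$\sigma=\mu-\gamma,\qquad \Phi(\tau)=\frac12\int\cot\frac{\tau-\theta}2\,d\sigma(\theta).$$
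Let $Q=Q_{\lfloor n/2\rfloor}^2\ge0$ be given by Proposition 2. Since $\sigma$ annihilates $\mathcal T_n$,
$$Q(\tau)\Phi(\tau)=\frac12\int\cot\frac{\tau-\theta}2\,Q(\theta)\,d\sigma(\theta).$$
Positivity of $\mu$ gives $\int Q\,d|\sigma|\le2\int Q\,d\gamma\le n^C$. Hence $|\Phi|\le n^C|y|^{-C}e^{-nV}$ for small $y\ne0$, with $C$ independent of $l$. The Cauchy–Pompeiu formula and (21) yield
$$\Big|\int\varphi e^{ix\theta}d\sigma\Big|=\frac1\pi\Big|\iint\bar\partial\tilde\varphi\,e^{ix\tau}\Phi\,du\,dy\Big|\le C_ln^C\int|y|^{l-C}e^{-cn|y|}dy.$$
For large $l$ this tends to zero, uniformly in $\mu$.

The measures $\mu$ converge weakly to $\gamma$, since they share more and more trigonometric moments with it. Therefore $\limsup w_\gamma(x)\le2\int(1-\varphi)\,d\gamma$. Let $\varphi$ increase to the indicator of $\{\rho_K>\alpha_0\}\cap\operatorname{int}K$.

*Lower bound.* Take $\varphi\ge0$ supported in $\{\rho_K<\alpha_0\}$, with $\varphi\le d\gamma/d\theta-c$ on $K$. For a fixed Fejér kernel $F_L$ and a phase $\phi$, put
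$$\sigma_0(\theta)=\varphi(\theta)\big(F_L(x\theta-\phi)-1\big)\ge-\varphi(\theta).$$
This is a finite combination of terms $\varphi e^{ijx\theta}$ with $j\ne0$. Apply Stokes' theorem to each term in the half-plane where its exponential decays. The Bernstein–Walsh inequality and (21) give
$$\Big|\int\sigma_0T\,d\theta\Big|\le C_ln^{-l}\|T\|_K\qquad(T\in\mathcal T_n).$$
Cauchy's estimate on discs of radius $n^{-2}$ gives $\|T'\|_K\le Cn^2\|T\|_K$, and hence $\|T\|_K\le Cn^2\|T\|_{L^1(K)}$. Take $l=3$. By the Hahn–Banach theorem, there is a real $\sigma_1\in L^\infty(K)$ with $\|\sigma_1\|_\infty\to0$ such that $\sigma_0-\sigma_1$ annihilates $\mathcal T_n$.

For large $n$, the measure $\mu_\phi=\gamma+(\sigma_0-\sigma_1)\,d\theta$ is therefore a PSF with the UL data of $\gamma$. By the Riemann–Lebesgue lemma,
$$\hat\mu_\phi(x)=\hat\gamma(x)+(1-1/L)e^{i\phi}\int\varphi\,d\theta+o(1).$$
Compare $\phi=0$ with $\phi=\pi$. Then let $L\to\infty$, and let $\int\varphi\,d\theta$ approach $\gamma\{\rho_K<\alpha_0\}$. ∎

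## VIII. Conclusion

For a uniform linear array with fixed oversampling, we determined the worst-case uncertainty of covariance interpolation asymptotically at every lag. We also found how the recoverable range depends on the accuracy of the UL data and on the support of the PSF. The bound (4) holds for all $M$ and $\varrho$, but the asymptotic statements are not claimed uniformly as $\varrho\to0$ or $\varrho\to1$. For inexact data we obtained the exponent and the threshold, but not the leading constant. Other array geometries are not treated here.
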